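\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hcurl}{\bm H(\mathbf{curl})}
\newcommand{\Hdiv}{\bm H(\mathrm{div})}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Degree-robust preconditioning for multipatch splines]
{Degree-robust preconditioning for the multipatch isogeometric de~Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct preconditioners for conforming multipatch spline discretizations of diffusion problems in $H^1$, $\Hcurl$, and $\Hdiv$, and more generally for differential forms in any dimension $d$.
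The condition number is bounded independently of the degree $p$, the knots, the smoothness, the number and arrangement of the patches, and the jumps of the coefficients between patches.
Apart from small interface problems, one application to a system of size $N$ costs $\mathcal O((p+\log N)N)$ operations for maximally smooth splines on uniform knots.
For arbitrary knots with smallest span $h$, it costs $\mathcal O(pN\log^d(2p/h))$.
As in low-order-refined preconditioning, the whole complex is reduced to one commuting pair of one-dimensional norm estimates.
In place of interpolation and histopolation, we use a diagonal model of the spline space in which only logarithmically many modes have nonzero endpoint values.
This number of modes is shown to be of optimal order for uniform knots.
\end{abstract}
\maketitle

\section{Introduction}

Isogeometric analysis discretizes partial differential equations with the tensor-product splines that describe the geometry \cite{HCB}.
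Spline differential forms make up a discrete de Rham complex \cite{BRSV}, which provides conforming spaces for electromagnetics and flow problems.
Smooth splines of high degree $p$ are very accurate per unknown, but the condition numbers of the B-spline mass and stiffness matrices grow exponentially with $p$.
Moreover, most domains require several patches \cite{BDKSVW}.
These meet at vertices and edges of arbitrary valence, so the tensor-product structure is only local.
This raises a basic question: does the multipatch problem have a preconditioner of nearly linear cost whose condition number is bounded independently of the degree and the knots?
To our knowledge the question has been open even for the Poisson equation in three dimensions.
In this paper we answer it affirmatively for every space of the complex.

Overlapping Schwarz, BDDC, tearing and interconnecting (IETI), and BPX methods were adapted to splines in \cite{BCPS1,BCPS2,KPJT,BHKS}, without bounds that are uniform in $p$.
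On a single patch, uniform bounds for the Poisson problem were obtained by Sangalli and Tani using fast diagonalization \cite{SaTa}, and by Hofreither and Takacs using multigrid \cite{HT}.
Fast diagonalization has also been used within multipatch domain decomposition, on subdomains with tensor-product structure \cite{SaTa,BMST}.
For general layouts, Takacs gave a multigrid method whose two-dimensional analysis retains a dependence on $p$ \cite{Tak}.
Schneckenleitner and Takacs proved a bound of order $p\,(1+\log p+\log(H/h))^2$ for IETI-DP, for the two-dimensional Poisson problem with quasi-uniform knots \cite{ScTa}.
Auxiliary space preconditioners for splines in $\Hcurl$ and $\Hdiv$ were studied in \cite{EJR}; we know of no degree-independent multipatch bound in these spaces.

The key idea of our approach comes from the work of Pazner, Kolev, and Dohrmann on high-order finite elements \cite{PKD}, which builds on \cite{Orszag,Canuto,Gerritsma,Dohrmann}.
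There, Gauss--Lobatto interpolation and histopolation give two one-dimensional norm equivalences that are linked by differentiation.
Tensor products then make the entire high-order complex equivalent to a lowest-order one.
Recent extensions treat collapsed triangles \cite{Pazner} and nonconforming meshes of variable order \cite{Qin}.
For splines, we know of no nodes that give these equivalences uniformly in the degree and the knots.
However, the argument of \cite{PKD} needs only the norm estimates, the commuting property, and the preservation of endpoint values.
We obtain all three without nodes, by grouping the one-dimensional frequencies into dyadic bands.
Within a band all frequencies may be treated as equal, so the basis can be rotated until just two of its members reach the endpoints.
The resulting multipatch operator splits into small independent blocks.

Several ingredients have precedents.
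The rotation is the deflation step for repeated eigenvalues in rank-one updating \cite{BNS}.
That a few geometrically spaced unknowns can reproduce a boundary response is familiar from optimal grids \cite{IDK}.
Eigenfunction bases for the polynomial de Rham complex were used by Brubeck and Farrell \cite{BF}, and the passage to a preconditioner is Nepomnyaschikh's fictitious space argument \cite{Nep}.

The one-dimensional construction is given in Section~\ref{sec:1d} and extended to the cube in Section~\ref{sec:nd}.
Section~\ref{sec:multipatch} introduces the multipatch spaces and proves the condition number bound (Theorem~\ref{thm:cond}).
Section~\ref{sec:cost} proves the cost estimates (Theorem~\ref{thm:cost}).
Sharper constants are derived in Section~\ref{sec:constants}, and Section~\ref{sec:concl} contains conclusions.

\section{One-dimensional models}\label{sec:1d}

Let $S^0\subset H^1(0,1)$ be a spline space of degree $p\ge1$ and dimension $n$, with an open knot vector whose interior knots have multiplicity at most $p$.
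Let $h$ be the length of the shortest nonempty knot span, and let $S^1=\{u':u\in S^0\}$.
The $L^2$ inner product and norm are written $(\cdot,\cdot)$ and $\|\cdot\|$.
Set
\[
   L=\lceil\log_2(4p^2/h)\rceil,\qquad J_j=[\,4^j/2,\;2\cdot4^j\,),\quad j=1,\dots,L .
\]
The polynomial inverse inequality gives $\|u'\|^2\le12p^4h^{-2}\|u\|^2$ on $S^0$ \cite{Schwab}.
Together with the Poincar\'e inequality, it shows that every nonzero $u\in S^0$ of mean zero satisfies
\begin{equation}\label{eq:range}
   \|u'\|^2/\|u\|^2\in[\pi^2,4^L)\subset J_1\cup\dots\cup J_L .
\end{equation}

\begin{rem}[Notation]
The constants hidden in $\lesssim$ and $\mathcal O(\cdot)$ depend only on the space dimension $d$.
Costs are counts of operations in exact arithmetic.
\end{rem}

\begin{defn}[Model]
Let $Y^0$ have basis $e_0,\dots,e_\nu$, let $Y^1$ have basis $e_1',\dots,e_\nu'$, and let $\mu_1,\dots,\mu_\nu$ be positive weights.
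Define $\delta:Y^0\to Y^1$ by $\delta e_0=0$ and $\delta e_a=e_a'$ for $a\ge1$, and set
\[
   \Big|\sum_a y_ae_a\Big|^2=\sum_a y_a^2,\qquad
   \Big|\sum_a y_ae_a'\Big|^2=\sum_a\mu_ay_a^2 .
\]
Linear maps $R^0:Y^0\to S^0$ and $T^0:S^0\to Y^0$ form a \textbf{model} of $S^0$ with constant $\gamma$ if, for all $y\in Y^0$ and $u\in S^0$,
\begin{gather}
   R^0T^0u=u,\qquad R^0e_0=1,\qquad T^01=e_0,\label{eq:M1}\\
   \|R^0y\|^2\le\gamma|y|^2,\qquad |T^0u|^2\le\gamma\|u\|^2,\label{eq:M2}\\
   \|(R^0y)'\|^2\le\gamma|\delta y|^2,\qquad |\delta T^0u|^2\le\gamma\|u'\|^2.\label{eq:M3}
\end{gather}
Its \textbf{endpoint functionals} are $\tau_c(y)=(R^0y)(c)$ for $c\in\{0,1\}$.
\end{defn}

The map $R^0$ plays the part of interpolation in \cite{PKD}, although it need not be injective.
The counterpart of histopolation is obtained by differentiating.

\begin{prop}\label{prop:commute}
The identities $R^1\delta y=(R^0y)'$ and $T^1u'=\delta T^0u$ define linear maps $R^1:Y^1\to S^1$ and $T^1:S^1\to Y^1$.
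Both have norm at most $\sqrt\gamma$, and $R^1T^1=I$.
In addition, $\tau_c(T^0u)=u(c)$.
\end{prop}
\begin{proof}
The maps $\delta$ and $u\mapsto u'$ are onto, with kernels spanned by $e_0$ and $1$.
Hence $R^1$ and $T^1$ are well defined by \eqref{eq:M1}, and their bounds are \eqref{eq:M3}.
Finally, $R^1T^1u'=(R^0T^0u)'=u'$ and $\tau_c(T^0u)=(R^0T^0u)(c)=u(c)$.
\end{proof}

\subsection{Boundary and interior modes}
We call a model \emph{dyadic} if all its weights lie in $\{4,4^2,\dots,4^L\}$.
The span of the $e_a$ with $\mu_a=4^j$ is its $j$th \emph{level}.

\begin{prop}\label{prop:deflate}
In a dyadic model, each level has an orthonormal basis on which $\tau_0$ and $\tau_1$ vanish, except possibly on the first two vectors.
The change of basis preserves both norms and can be applied in $\mathcal O(\nu)$ operations.
\end{prop}
\begin{proof}
On a level of dimension $r$, the values $\tau_0(e_a),\tau_1(e_a)$ form an $r\times2$ matrix.
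At most two Householder reflections annihilate all its rows after the second, and each is applied in $\mathcal O(r)$ operations.
Make the same change of basis among the $e_a'$.
The weights are constant on the level, so neither norm changes.
\end{proof}

From now on, dyadic models are written in this basis.
The vector $e_0$ and the first two vectors of each level are the \emph{boundary modes}; there are at most $2L+1$ of them.
All other $e_a$ are \emph{interior modes}.

\subsection{Arbitrary knots}
Define $D:S^0\to S^0$ by $(Du,v)=(u',v')$ for all $v\in S^0$.
The following model is a Littlewood--Paley decomposition of $D$ by rational filters, so no eigenvectors have to be computed.

\begin{prop}\label{prop:general}
Every spline space $S^0$ has a dyadic model with $\gamma=40$ and $\nu=Ln$.
With B-spline coordinates in $S^0$ and $S^1$, the maps $R^0$, $R^1$ and their transposes can be applied in $\mathcal O(pLn)$ operations.
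\end{prop}
\begin{proof}
Let $Y^0=\mathbb R\times(S^0)^L$ and $e_0=(1,0,\dots,0)$.
The $j$th copy of $S^0$ is given an $L^2$-orthonormal basis and the weight $4^j$.
For $y=(y_0,v_1,\dots,v_L)$ we then have
\[
   |y|^2=y_0^2+\sum_j\|v_j\|^2,\qquad|\delta y|^2=\sum_j4^j\|v_j\|^2 .
\]
Let $\psi(t)=4t/(1+t)^2$, and let $E_j$ be the spectral projection of $D$ for the interval $J_j$.
Define
\[
   R^0y=y_0+\sum_{j=1}^L\psi(4^{-j}D)v_j,\qquad
   T^0u=\Big(\int_0^1u\,dx,\ \big(\psi(4^{-j}D)^{-1}E_ju\big)_{j=1}^L\Big),
\]
where the inverse is taken on the range of $E_j$.
By \eqref{eq:range}, these maps satisfy \eqref{eq:M1}.
Since $\psi\ge8/9$ on $[1/2,2]$, and $4^j\le2\lambda$ for $\lambda\in J_j$,
\[
   |T^0u|^2\le\tfrac{81}{64}\|u\|^2,\qquad|\delta T^0u|^2\le\tfrac{81}{32}\|u'\|^2 .
\]

To bound $R^0$, expand in an orthonormal eigenbasis of $D$.
The constant component of $R^0y$ is $y_0$, because $\psi(0)=0$.
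Fix an eigenvector with eigenvalue $\lambda>0$, let $\hat v_j$ be the corresponding coefficient of $v_j$, and put $t_j=4^{-j}\lambda$.
The coefficient of $R^0y$ is $z=\sum_j\psi(t_j)\hat v_j$, and the Cauchy--Schwarz inequality gives
\[
   z^2\le\sum_j\psi(t_j)^2\sum_j\hat v_j^2,\qquad
   \lambda z^2\le\sum_jt_j\psi(t_j)^2\sum_j4^j\hat v_j^2 .
\]
The $t_j$ form a geometric sequence of ratio $1/4$, so
\[
   \sum_j(1+t_j)\psi(t_j)^2\le16\sum_j\min(t_j^2,t_j^{-1})\le16\Big(\frac{16}{15}+\frac43\Big)<40 .
\]
Summing over the eigenvectors completes the proof of \eqref{eq:M2} and \eqref{eq:M3}.

The B-spline mass and stiffness matrices $M$ and $K$ have bandwidth $p$, and the matrix of $\psi(4^{-j}D)$ is
\[
   4^{j+1}(4^jM+K)^{-1}K(4^jM+K)^{-1}M .
\]
If $M=GG^T$ is the Cholesky factorization, the columns of $G^{-T}$ give an orthonormal basis of $S^0$.
With the banded factorizations stored, each level therefore costs $\mathcal O(pn)$ operations.
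The map $R^1$ is applied by replacing each $e_a'$ with $e_a$, applying $R^0$, and differentiating, which is a bidiagonal operation on B-spline coefficients.
Transposes have the same cost.
\end{proof}

\subsection{Uniform knots}
We say that $S^0$ is \emph{uniform} if it consists of the $C^{p-1}$ splines on $m$ equal spans.
Then $n=m+p$ and $L\lesssim\log n$.
In this case the redundancy can be avoided.
The splitting used below is, up to one mode, that of \cite{TT,HT}, and it was combined with fast Fourier transforms in \cite{MST}.
We include a proof that covers all $m$ and $p$.

\begin{prop}\label{prop:uniform}
A uniform spline space has a dyadic model with $\gamma\le40$, $\nu=n-1$, and $T^0=(R^0)^{-1}$.
The maps $R^0$, $R^1$ and their transposes can be applied in $\mathcal O((p+\log n)n)$ operations.
\end{prop}
\begin{proof}
Let $\chi_b$, $b\in\mathbb Z$, be the B-splines of degree $p$ with knots $\mathbb Z/m$, and let $x_b$ be the midpoint of the support of $\chi_b$.
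For $1\le i\le m-1$, Poisson summation gives
\begin{equation}\label{eq:ci}
   c_i(x):=\Big(\frac{\pi i/2m}{\sin(\pi i/2m)}\Big)^{p+1}\sum_b\cos(\pi ix_b)\chi_b(x)
   =\sum_{l\in\mathbb Z}\Big(\frac{i}{i+2ml}\Big)^{p+1}\cos\big(\pi(i+2ml)x\big).
\end{equation}
The frequencies $|i+2ml|$ are positive and distinct for distinct pairs $(i,l)$.
Hence $1,c_1,\dots,c_{m-1}$ are orthogonal in $L^2(0,1)$, and so are their derivatives.
Since $|i+2ml|\ge i|1+2l|$ and $p\ge1$,
\[
   \|c_i\|^2\ge\frac12,\qquad
   \|c_i'\|^2\le\frac{(\pi i)^2}2\sum_{l\in\mathbb Z}\frac1{(1+2l)^2}=\frac{(\pi i)^2}2\cdot\frac{\pi^2}4 .
\]
Let $Q$ be the $L^2$ projection onto the span of $1,c_1,\dots,c_{m-1}$.
For $u\in S^0$, let $u_{(i)}$ be the part of its cosine series with frequencies $|i+2ml|$, $l\in\mathbb Z$.
The component of $Qu$ along $c_i$ has norm at most $\|u_{(i)}\|$.
Its derivative therefore has norm at most $\frac\pi2\,\pi i\,\|u_{(i)}\|\le\frac\pi2\|u_{(i)}'\|$.
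Summing the squares over $i$,
\begin{equation}\label{eq:Q}
   \|(Qu)'\|\le\tfrac\pi2\|u'\| .
\end{equation}

The kernel of $Q$ in $S^0$ has dimension $p$.
Choose an $L^2$-orthonormal basis of it whose derivatives are orthogonal.
Together with $\phi_0=1$ and the normalized $c_i$, this gives an orthonormal basis $\phi_0,\dots,\phi_{n-1}$ of $S^0$.
For $a\ge1$, the number $\lambda_a=\|\phi_a'\|^2$ lies in some $J_j$ by \eqref{eq:range}, and we set $\mu_a=4^j$.
Define $R^0e_a=\phi_a$.
This map is an isometry, so \eqref{eq:M1} and \eqref{eq:M2} hold.
If $u=R^0y$, then
\[
   \sum_{a\ge1}\lambda_ay_a^2=\|(Qu)'\|^2+\|(u-Qu)'\|^2 .
\]
Because $\lambda_a/\mu_a\in[1/2,2)$, it follows from \eqref{eq:Q} that
\[
   \|u'\|^2\le4|\delta y|^2,\qquad
   |\delta y|^2\le2\big(\tfrac{\pi^2}4+(1+\tfrac\pi2)^2\big)\|u'\|^2\le19\|u'\|^2 .
\]
This proves \eqref{eq:M3}.

By \eqref{eq:ci}, one fast Fourier transform gives the coefficients of a combination of the $c_i$ with respect to the $\chi_b$.
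All but at most $2p$ of the $\chi_b$ that meet $(0,1)$ belong to the B-spline basis of the open knot vector.
These exceptions, and the $p$ basis functions of $\ker Q$, are stored as dense columns and cost $\mathcal O(pn)$ operations.
The map $R^1$ is applied as in Proposition~\ref{prop:general}.
\end{proof}

\subsection{A lower bound}
The logarithmic number of boundary modes cannot be reduced by choosing another model.

\begin{prop}
Let $S^0$ be uniform.
In any model with constant $\gamma$, at least $\log(pm)/(11\gamma^2)$ basis vectors satisfy $\tau_0(e_a)\ne0$.
\end{prop}
\begin{proof}
Let $w(t)=\sup_{u\in S^0\setminus\{0\}}u(0)^2/(t^2\|u\|^2+\|u'\|^2)$ for $1\le t\le pm$.
Consider $u=(1-x/\xi)_+^q$, with $q=\lceil t\rceil$ and $\xi=1$ if $t\le p$, and with $q=p$ and $\xi=\lfloor pm/t\rfloor/m$ otherwise.
Then $u\in S^0$ and $t\le q/\xi\le2t$.
Hence $\|u\|^2\le1/(2t)$ and $\|u'\|^2\le2t$, which gives $w(t)\ge2/(5t)$.

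On the other hand, put $\mu_0=0$ and apply the Cauchy--Schwarz inequality to $u(0)=\tau_0(T^0u)$.
This yields
\[
   w(t)\le\gamma\sum_a\frac{\tau_0(e_a)^2}{t^2+\mu_a}.
\]
The inequality $v(0)^2\le\|v\|^2+2\|v\|\|v'\|$ with $v=R^0e_a$ shows that $\tau_0(e_a)^2\le\gamma(1+2\sqrt{\mu_a})$.
The integral of $(t^2+\mu_a)^{-1}$ over $(1,\infty)$ is at most $\min(1,\pi/(2\sqrt{\mu_a}))$.
Each nonzero term thus contributes at most $(1+\pi)\gamma^2$ to $\int_1^{pm}w\,dt$, whereas this integral is at least $\frac25\log(pm)$.
\end{proof}

\section{Equivalences in multiple dimensions}\label{sec:nd}

We now apply the tensor-product argument of \cite{PKD}.
Let $S_1^0,\dots,S_d^0$ be spline spaces, each with a model of constant $\gamma$.
For $\sigma\in\{0,1\}^d$, write $|\sigma|=\sum_i\sigma_i$, and let $dx_\sigma$ be the ordered wedge product of the $dx_i$ with $\sigma_i=1$.
The spline $k$-forms on $[0,1]^d$ and their models are
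\[
   \widehat X^k=\bigoplus_{|\sigma|=k}\big(S_1^{\sigma_1}\otimes\dots\otimes S_d^{\sigma_d}\big)dx_\sigma,\qquad
   \widehat Y^k=\bigoplus_{|\sigma|=k}\big(Y_1^{\sigma_1}\otimes\dots\otimes Y_d^{\sigma_d}\big)dx_\sigma .
\]
Each component carries the Hilbert tensor product norm.
For $d=3$ and $k=0,1,2,3$, the spaces $\widehat X^k$ are the usual spline subspaces of $H^1$, $\Hcurl$, $\Hdiv$, and $L^2$.
We define $R:\widehat Y^k\to\widehat X^k$ and $T:\widehat X^k\to\widehat Y^k$ on the component $\sigma$ by
\[
   R_1^{\sigma_1}\otimes\dots\otimes R_d^{\sigma_d}\qquad\text{and}\qquad
   T_1^{\sigma_1}\otimes\dots\otimes T_d^{\sigma_d}.
\]

\subsection{Differential operators}
The exterior derivative is $\dd(u_\sigma dx_\sigma)=\sum_{i:\sigma_i=0}\partial_iu_\sigma\,dx_i\wedge dx_\sigma$.
The model derivative $\delta$ is given by the same formula, with $\partial_i$ replaced by $\delta$ acting on the $i$th factor.

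\begin{prop}\label{prop:tensor}
We have $RT=I$, $\dd R=R\delta$, and $\delta T=T\dd$.
For every component $\sigma$,
\[
   \|(Ry)_\sigma\|^2\le\gamma^d|y_\sigma|^2,\qquad|(Tu)_\sigma|^2\le\gamma^d\|u_\sigma\|^2 .
\]
\end{prop}
\begin{proof}
The identities hold factor by factor, by \eqref{eq:M1} and Proposition~\ref{prop:commute}.
The norm of a tensor product of Hilbert space operators is the product of their norms, which gives the bounds.
\end{proof}

\subsection{Trace operators}
Let $f$ be the face $x_i=c$, where $c\in\{0,1\}$.
The trace $\tr_f$ on $\widehat X^k$ discards the components with $\sigma_i=1$ and evaluates the $i$th factor of the others at $c$.
On $\widehat Y^k$ we define $\tr_f$ in the same way, using $\tau_c$ in place of evaluation.
Let $R_f$ and $T_f$ denote the tensor products over the remaining $d-1$ directions.

\begin{prop}\label{prop:trace}
We have $\tr_fR=R_f\tr_f$ and $\tr_fT=T_f\tr_f$.
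\end{prop}
\begin{proof}
Apply $(R^0y)(c)=\tau_c(y)$ and $\tau_c(T^0u)=u(c)$ in the $i$th factor.
\end{proof}

\section{Multipatch spaces}\label{sec:multipatch}

\subsection{Spline spaces}
Let the Lipschitz domain $\Omega\subset\mathbb R^d$ be divided into $P$ patches $\kappa=F_\kappa([0,1]^d)$ with bi-Lipschitz maps $F_\kappa$.
Each direction of each patch carries its own spline space.
We assume that the patches are conforming: every interface is a full face of two patches, the two parametrizations of it differ by a symmetry of the $(d-1)$-cube, and matched parameters carry the same spline space.
To simplify the notation, we let these symmetries be permutations of the parameters.
Reversals are treated in Remark~\ref{rem:reverse}.

Let $\Gamma_D\subset\partial\Omega$ be a union of patch faces, possibly empty.
The space $X^k$ consists of the families $u=(u_\kappa)$ of reference spline $k$-forms whose traces agree on the interfaces and vanish on $\Gamma_D$.
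Pushing forward by the $F_\kappa$ identifies it with the standard conforming multipatch space \cite{BDKSVW}.
On $X^k$ we consider
\[
   \A(u,v)=\int_\Omega\big(\alpha\,\dd u\cdot\dd v+\beta\,u\cdot v\big)\,dx ,
\]
where $\alpha$ and $\beta$ are symmetric positive definite coefficients.
For $d=3$ this covers the diffusion, definite Maxwell, and grad-div problems.

As usual for tensor-product solvers, we compare $\A$ with a form on the parameter domains,
\[
   \A_0(u,u)=\sum_\kappa\Big(\sum_{|\sigma|=k+1}\omega_{\kappa,\sigma}\|(\dd u_\kappa)_\sigma\|^2
   +\sum_{|\sigma|=k}\omega_{\kappa,\sigma}\|(u_\kappa)_\sigma\|^2\Big),
\]
with arbitrary constants $\omega_{\kappa,\sigma}>0$.
If $k=0$ and $\Gamma_D\ne\emptyset$, we also allow $\beta$ and the constants with $|\sigma|=0$ to vanish.
Let $\Theta$ be such that
\begin{equation}\label{eq:theta}
   \A_0(u,u)\le\A(u,u)\le\Theta\,\A_0(u,u)\qquad\text{for all }u\in X^k .
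\end{equation}

\begin{rem}\label{rem:theta}
The constant $\Theta$ is controlled by the variation of the data inside single patches.
Suppose that $F_\kappa=G_\kappa\circ\diag(H_{\kappa,1},\dots,H_{\kappa,d})$, where $G_\kappa$ and its inverse have Lipschitz constant at most $c$.
Suppose also that on $\kappa$ the eigenvalues of $\alpha$ and $\beta$ lie in $[\alpha_\kappa,c\alpha_\kappa]$ and $[\beta_\kappa,c\beta_\kappa]$.
Take $\omega_{\kappa,\sigma}$ to be a fixed multiple of $\alpha_\kappa\prod_iH_{\kappa,i}^{1-2\sigma_i}$ for $|\sigma|=k+1$, and of $\beta_\kappa\prod_iH_{\kappa,i}^{1-2\sigma_i}$ for $|\sigma|=k$.
A change of variables gives \eqref{eq:theta} with $\Theta$ depending only on $c$ and $d$.
The numbers $\alpha_\kappa$, $\beta_\kappa$, and $H_{\kappa,i}$ are unrestricted.
\end{rem}

\subsection{Model spaces}
Give each spline space a model from Proposition~\ref{prop:general} or~\ref{prop:uniform}, using the same model for equal spaces.
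The space $Y^k$ consists of the families $y=(y_\kappa)$ of model $k$-forms whose traces agree on the interfaces and vanish on $\Gamma_D$.
Define
\[
   \A_Y(y,y)=\sum_\kappa\Big(\sum_{|\sigma|=k+1}\omega_{\kappa,\sigma}|(\delta y_\kappa)_\sigma|^2
   +\sum_{|\sigma|=k}\omega_{\kappa,\sigma}|(y_\kappa)_\sigma|^2\Big).
\]
This form is positive definite.
That is clear when all the constants are positive.
In the remaining case, $k=0$, and $\delta y_\kappa=0$ forces $y_\kappa$ to be a multiple of $e_0\otimes\dots\otimes e_0$.
Since $\tau_c(e_0)=1$, these multiples agree across interfaces, and the condition on $\Gamma_D$ makes them zero.

The two patches at an interface $f$ have the same maps $R_f$ and $T_f$.
By Proposition~\ref{prop:trace}, applying $R$ and $T$ patch by patch therefore defines maps
\[
   R:Y^k\to X^k,\qquad T:X^k\to Y^k,\qquad RT=I .
\]

\subsection{Choice of basis}\label{sec:basis}
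In $X^k$ we use the standard glued B-spline basis.
To glue $Y^k$ in the same way, we modify the boundary modes of each one-dimensional space $Y^0$.
The map $(\tau_0,\tau_1):Y^0\to\mathbb R^2$ is onto, since $S^0$ contains $1$ and $x$, and it vanishes on interior modes.
Choose two boundary modes with independent images.
Replace them by the two combinations $g_0,g_1$ for which
\[
   \tau_0(g_0)=\tau_1(g_1)=1,\qquad\tau_1(g_0)=\tau_0(g_1)=0 .
\]
Replace every other boundary mode $e$ by $e-\tau_0(e)g_0-\tau_1(e)g_1$.
This change of basis costs $\mathcal O(L)$ operations.
The interior modes and the basis of $Y^1$ are left alone.

In the resulting tensor bases, each condition defining $Y^k$ either sets a coefficient to zero or identifies two coefficients up to sign.
Thus $Y^k$ has a basis of signed sums of local basis tensors, as in ordinary finite element assembly.

\subsection{Spectral equivalence}
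Let $A$ and $A_Y$ be the matrices of $\A$ and $\A_Y$, and write $R$ also for its matrix.
The preconditioner is
\[
   B=R\,A_Y^{-1}R^T .
\]

\begin{thm}\label{thm:cond}
For every $d\ge1$ and $0\le k\le d$, the eigenvalues of $BA$ lie in $[\gamma^{-d},\gamma^d\Theta]$, where $\gamma=40$.
In particular, $\cond(BA)\le40^{2d}\,\Theta$, whatever the degrees, the knots, the smoothness, the patch layout, and the constants $\omega_{\kappa,\sigma}$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:tensor} to $y_\kappa$, $\delta y_\kappa$, $u_\kappa$, and $\dd u_\kappa$.
Multiply the componentwise bounds by $\omega_{\kappa,\sigma}$ and sum.
With \eqref{eq:theta}, this gives
\[
   \A(Ry,Ry)\le\gamma^d\Theta\,\A_Y(y,y),\qquad\A_Y(Tu,Tu)\le\gamma^d\A(u,u).
\]
For any vector $b$,
\[
   b^TBb=\sup_{y\ne0}\frac{(b^TRy)^2}{\A_Y(y,y)},\qquad
   b^TA^{-1}b=\sup_{u\ne0}\frac{(b^Tu)^2}{\A(u,u)} .
\]
The first inequality yields $b^TBb\le\gamma^d\Theta\,b^TA^{-1}b$.
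Taking $y=Tu$ and using $RT=I$, the second yields $b^TBb\ge\gamma^{-d}\,b^TA^{-1}b$.
\end{proof}

\section{Fast application of the preconditioner}\label{sec:cost}

The map $T$ appears only in the analysis, so it remains to apply $R$, $R^T$, and $A_Y^{-1}$.
In this section $p$, $n$, $L$, and $\nu$ denote maxima over all patches and directions.
Let $N=\sum_\kappa\prod_i\dim S_{\kappa,i}^0$ be the number of control points, counted patch by patch.

\subsection{Block structure}
Give a distinct label to each interior mode $e_a$ of each distinct model, and give $e_a'$ the same label.
All other one-dimensional basis vectors are unlabelled.
The \emph{signature} of a local basis tensor is the multiset of the labels of its factors.
Its size $r$ lies between $0$ and $d$.

\begin{lem}\label{lem:blocks}
Each basis vector of $Y^k$ has a single signature, and $A_Y$ is block diagonal with respect to signatures.
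A block with a signature of size $r<d$ has dimension $\mathcal O(PL^{d-r})$, and these blocks have total dimension $\mathcal O(P\nu^rL^{d-r})$.
The blocks with $r=d$ split further into blocks of dimension $\mathcal O(1)$.
\end{lem}
\begin{proof}
If two local tensors are identified across an interface, their normal factors are $g_0$ or $g_1$, which are unlabelled.
Their tangential factors agree up to order.
Hence they have the same signature.

In one dimension, the complex $Y^0\to Y^1$ is the direct sum of its unlabelled part and of the subcomplexes $\operatorname{span}\{e_a\}\to\operatorname{span}\{e_a'\}$ with $e_a$ interior.
This sum is orthogonal in both $Y^0$ and $Y^1$.
On a patch, tensor products of these summands are invariant under $\delta$, and different products are orthogonal in every component $\sigma$.
Therefore $\A_Y$ couples two local tensors only if they have the same labels in the same directions.

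A signature of size $r$ can be placed in the directions of a patch in at most $d!$ ways.
There are at most $2^d$ components, and at most $2L+1$ choices for each unlabelled factor.
This gives the bound for one block.
Allowing at most $\nu$ choices for each labelled factor gives the total.
If $r=d$, all traces vanish, so there is no coupling between patches.
\end{proof}

\subsection{Operation counts}

\begin{thm}\label{thm:cost}
For arbitrary knots, the preconditioner built from Proposition~\ref{prop:general} can be applied in
\[
   \mathcal O\big(pL^dN+P^2L^{d+1}(n+L)^{d-1}\big)
\]
operations.
If all the spline spaces are uniform, the preconditioner built from Proposition~\ref{prop:uniform} can be applied in
\[
   \mathcal O\big((p+\log n)N+P^2n^{d-1}\log^2n\big)
\]
operations.
In both cases the setup consists of one-dimensional computations and of forming and factoring the blocks of $A_Y$.
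The latter takes $\mathcal O(\dim Y^k+P^3L^3(\nu+L^3)^{d-1})$ operations.
\end{thm}
\begin{proof}
To apply $R$, copy the coefficients to the patches and apply the one-dimensional maps along one direction at a time.
Then read each global B-spline coefficient from one patch that contains it.
This is legitimate because the result lies in $X^k$.

Consider a patch with dimensions $n_1,\dots,n_d$.
For the general model, direction $i$ has $\mathcal O(L^{d-1}\prod_{j\ne i}n_j)$ fibers, each costing $\mathcal O(pLn_i)$.
For the uniform model it has at most $\prod_{j\ne i}n_j$ fibers, each costing $\mathcal O((p+\log n)n_i)$.
These costs absorb the changes of basis in Proposition~\ref{prop:deflate} and Section~\ref{sec:basis}.
Summing over the patches gives the first term in each estimate, and $R^T$ has the same cost.

The blocks of $A_Y$ with $r=d$ cost $\mathcal O(\dim Y^k)$, which is bounded by the same term.
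Treat all other blocks as dense.
A block of dimension $s$ is factored in $\mathcal O(s^3)$ operations and then solved in $\mathcal O(s^2)$.
By Lemma~\ref{lem:blocks}, the solves and the factorizations cost, up to constants, at most
\[
   \sum_{r<d}P^2\nu^rL^{2(d-r)}\lesssim P^2L^2(\nu+L^2)^{d-1}
   \quad\text{and}\quad
   \sum_{r<d}P^3\nu^rL^{3(d-r)}\lesssim P^3L^3(\nu+L^3)^{d-1},
\]
respectively.
The local entries are sums of $\mathcal O(1)$ products of one-dimensional entries, so forming the blocks is no more expensive than factoring them.
Finally, $\nu\le Ln$ for the general model, while $\nu<n$ and $L^2\lesssim\log^2n\lesssim n$ for the uniform one.
\end{proof}

\begin{cor}
The preconditioned conjugate gradient method reduces the energy norm of the error by a factor $\varepsilon\in(0,1)$ in $\mathcal O(\sqrt\Theta\log(2/\varepsilon))$ iterations.
If the spaces are uniform, $Pn^d\lesssim N$, and $P\log n\lesssim n$, then each iteration costs one product with $A$ and $\mathcal O((p+\log N)N)$ further operations.
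\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:cond} and~\ref{thm:cost} with the standard conjugate gradient estimate.
\end{proof}

\begin{rem}[Reversed parameters]\label{rem:reverse}
Both theorems remain true when an interface reverses a parameter, $x\mapsto1-x$.
If $S^0$ differs from its mirror image, give the mirror image the same spaces $Y^0,Y^1$ and the same labels, and compose $R^0$ and $T^0$ with the reflection.
This exchanges the roles of $g_0$ and $g_1$.

If $S^0$ is its own mirror image, the reflection commutes with $D$ and, in the uniform case, with $Q$.
We may then take every $e_a$ to be even or odd.
In Proposition~\ref{prop:general} this means factoring the even and odd parts of $M$ separately; both are still banded.
Apply Proposition~\ref{prop:deflate} separately to the even and odd parts of each level.
Each part keeps one boundary mode, because $\tau_1=\pm\tau_0$ on it.
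Form $g_0$ and $g_1$ from one even and one odd boundary mode.

In both cases the reversal commutes with $R$, $T$, and $\delta$, and it acts on the basis as a signed permutation that preserves labels.
These are the only properties of the interface maps used in the proofs.
\end{rem}

\section{Size of the constants}\label{sec:constants}

The constant in Theorem~\ref{thm:cond} was chosen to cover all cases at once.
When $R^0$ is an isometry, only the differentiated directions contribute to it.

\begin{prop}\label{prop:sharp}
Suppose that in every direction $R^0$ is a bijective isometry and
$c_-|\delta y|^2\le\|(R^0y)'\|^2\le c_+|\delta y|^2$, where $c_-\le1\le c_+$.
Then $\cond(BA)\le\Theta\,(c_+/c_-)^{k+1}$.
\end{prop}
\begin{proof}
The component $\sigma$ of $R$ has $|\sigma|$ factors of type $R^1$, and its other factors are isometries.
Only components with $|\sigma|\le k+1$ occur in $\A_0$.
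Hence $c_-^{k+1}\A_Y(y,y)\le\A_0(Ry,Ry)\le c_+^{k+1}\A_Y(y,y)$.
Since $R$ is bijective, the claim follows from \eqref{eq:theta}.
\end{proof}

For uniform spaces, \eqref{eq:Q} shows that the cosine of the angle between the derivatives of the range and the kernel of $Q$ is at most $\vartheta=(1-4/\pi^2)^{1/2}$.
We may thus take $c_-=(1-\vartheta)/2$ and $c_+=2(1+\vartheta)$, which gives
\[
   \cond(BA)\le31^{k+1}\,\Theta\qquad\text{in every dimension.}
\]

For arbitrary knots, one can instead let $R^0$ map the $e_a$ to an orthonormal eigenbasis of $D$, and round each positive eigenvalue down to a power of a fixed $\rho>1$.
Then $c_-=1$ and $c_+=\rho$, so $\cond(BA)\le\rho^{k+1}\Theta$.
This is as close as desired to the bound for an exact solver for $\A_0$.
The proofs of Proposition~\ref{prop:deflate} and Lemma~\ref{lem:blocks} apply with $\mathcal O(1+L/\log\rho)$ levels.
The one-dimensional transforms are now dense and cost $\mathcal O(nN)$ in total, as in fast diagonalization on a single patch.

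\section{Conclusions}\label{sec:concl}

We have shown that every space of the conforming multipatch spline complex has a preconditioner whose condition number is independent of the degree and the knots.
The bound is also unaffected by the patch layout and by jumps of both coefficients between patches.
The proof carries the one-dimensional commuting argument of low-order-refined preconditioning over to splines, with a diagonal model in place of the low-order space.
For a fixed layout, the cost is linear in the number of unknowns up to a factor of $p$ and logarithms.

The interface blocks were treated as dense, which accounts for the factor $P^2$ in Theorem~\ref{thm:cost}.
They are sparse across patches, and an implementation for many patches should exploit this.
Our results concern a new preconditioner and do not improve the known bounds for IETI-DP itself.
Nonmatching interfaces, the effect of rounding errors at very high degree, and numerical experiments are not addressed here.

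\end{document}
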